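\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calN}{\mathscr{N}}
\newcommand{\PF}{\mathbf{Z}}
\newcommand{\bk}[1]{\langle #1\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\etac}{\eta_{\mathrm c}}
\newcommand{\per}{\mathrm{per}}

\title{Wetting of the free field: pathwise estimates\\ from Gaussian domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Velenik's theorem that a Gaussian interface above an
attractive hard wall is localized as soon as the wall free energy is positive,
with the same bounds on its tail and mean height. One argument covers all
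dimensions $d\ge2$: if the interface is high at the origin, then either a box
around the origin contains no pinned site, or some height difference in that
box is large. The FKG inequality controls the first event and Gaussian
domination the second. No estimate on entropic repulsion is needed.
\end{abstract}

\section{Introduction and results}

\subsection{The model}
A hard wall repels a fluctuating interface, while a reward for contacts pulls
it back. Positivity of the free energy says that the reward wins on average.
The question considered here is how to turn this into a bound on the height
above a given site.

Let $d\ge2$ and $\Lambda_L=\{-\lceil L/2\rceil+1,\dots,\lfloor L/2\rfloor\}^d$.
Fix an even convex function $V$ with $V(0)=0$, and parameters
$\lambda,\eta\ge0$. The wall, the external potential and the pinning reward
are all contained in the single-site measure
\[
\nu(\dd t)=\mathbf 1_{\{t>0\}}\,e^{-\lambda V(t)}\,\dd t+\eta\,\delta_0(\dd t).
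\]
We extend $\varphi\in\bbR^{\Lambda_L}$ by $0$ outside $\Lambda_L$, and set
\[
H_L(\varphi)=\frac1{4d}\sum_{\{x,y\}}(\varphi_x-\varphi_y)^2,
\qquad
\mu^{+,0}_{L;\lambda,\eta}(\dd\varphi)
=\frac{e^{-H_L(\varphi)}}{\PF^{+,0}_{L;\lambda,\eta}}
\prod_{x\in\Lambda_L}\nu(\dd\varphi_x),
\]
where the sum is over the nearest-neighbor bonds of $\bbZ^d$, each counted
once.\footnote{This is the model of~\cite{Ve}. As in~\cite{CV} and in the
proofs of~\cite{Ve}, the bonds leaving the box are included, and
$\PF^{+,0}$ is the total weight of the nonnegative configurations.}
Expectation is written $\bk{\,\cdot\,}^{+,0}_{L;\lambda,\eta}$, and a site $x$
is \emph{pinned} if $\varphi_x=0$. The free energy and the critical point are
\[
f_L(\lambda,\eta)=L^{-d}\log
\frac{\PF^{+,0}_{L;\lambda,\eta}}{\PF^{+,0}_{L;\lambda,0}},\qquad
f(\lambda,\eta)=\liminf_{L\to\infty}f_L(\lambda,\eta),\qquad
\etac=\inf\{\eta: f(0,\eta)>0\}.
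\]
The lower limit is in fact a limit, but we shall not need this.

\subsection{Earlier results}
The critical point is finite. It vanishes when $d\ge3$, by a theorem of
Bolthausen, Deuschel and Zeitouni~\cite{BDZ}, and it is positive when $d=2$,
as shown by Caputo and Velenik~\cite{CV}.

Pathwise localization in the whole partial wetting regime $\eta>\etac$ is due
to Velenik~\cite{Ve}. Following an idea of Bolthausen and Brydges~\cite{BB},
he uses the chessboard estimate to show that large boxes contain pinned sites.
He then bounds the height of the field conditioned on such sites, which is a
problem of entropic repulsion and is treated differently according to the
dimension. For $d=2$, the input is an estimate for the positive field pinned
at one point. For $d\ge3$, the proof combines a second chessboard estimate,
the lower bound of~\cite{BDZ} on the probability that a sparsely pinned field
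is positive, and a random walk estimate for two interlaced grids.

Giacomin and Lacoin~\cite[Theorem~2.2]{GL} later proved, for a square-well
reward that may be disordered, that the finite-volume measures converge to a
localized state. That statement is qualitative and gives no bound on the
height in terms of the free energy.

\subsection{New results}
Our contribution is a new proof of the main theorem of~\cite{Ve}. The theorem
is stated there for $\lambda>0$ small and $\eta$ close to $\etac$; the tail
bounds below do not need these restrictions. Put $\bar\eta=\etac+e^{-1}$.

\begin{theorem}\label{thm:upper}
There are positive constants $T_0,\alpha_d,C_d,c'_d$, depending only on $d$,
with the following properties. Let $\lambda\ge0$, $\eta>\etac$ and
$f=f(\lambda,\eta)$. For all $L\ge1$, $i\in\Lambda_L$ and $T>T_0$,
\begin{align*}
\mu^{+,0}_{L;\lambda,\eta}\bigl(\varphi_i\ge T|\log f|\bigr)
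&\le C_2\exp\Bigl(-\frac{\alpha_2\,T^2|\log f|^2}{\log T+|\log f|}\Bigr)
&&(d=2),\\
\mu^{+,0}_{L;\lambda,\eta}\bigl(\varphi_i\ge T\sqrt{|\log f|}\bigr)
&\le C_d\exp\bigl(-\alpha_d\,T^2|\log f|\bigr)
&&(d\ge3).
\end{align*}
Moreover, for all $\eta\in(\etac,\bar\eta)$ and $L\ge1$,
\[
\bk{\varphi_0}^{+,0}_{L;0,\eta}\le
\begin{cases}
c'_2\,|\log f(0,\eta)| & (d=2),\\
c'_d\,\sqrt{|\log f(0,\eta)|} & (d\ge3).
\end{cases}
\]
\end{theorem}

The simplification comes from not conditioning on the pinned site. If
$\varphi_0\ge h$ and $x$ is pinned, then $\varphi_0-\varphi_x\ge h$. On a
torus, the Gaussian domination bound of Fr\"ohlich, Simon and
Spencer~\cite{FSS} gives this difference a Gaussian tail \emph{whatever the
single-site measure}, so the wall plays no role. We also add a temporary
ceiling, which makes the change of boundary condition immediate.

Passing to a torus and locating pinned sites through the free energy are ideas
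from~\cite{BB,Ve}; we only replace the chessboard estimate by FKG in that
step. Gaussian domination is classical, and the infrared bounds it implies
were applied to interfaces without a wall in~\cite{BFL}. We include its proof,
so that the FKG inequality is the only result used without proof.

For completeness, we also give an elementary proof of the companion lower
bound of~\cite{Ve}. It is not needed for Theorem~\ref{thm:upper}.

\begin{theorem}\label{thm:lower}
For each $\alpha>1$ there is $c''_d(\alpha)>0$ such that, for
$\eta\in(\etac,\bar\eta)$ and $L\ge L_0(\eta)$,
\[
\bk{\varphi_0}^{+,0}_{L;0,\eta}\ge
\begin{cases}
c''_2(\alpha)\,|\log f(0,\alpha\eta)| & (d=2),\\
c''_d(\alpha)\,\sqrt{|\log f(0,\alpha\eta)|} & (d\ge3).
\end{cases}
\]
\end{theorem}

\begin{remark}
When $d=2$ and $\alpha$ is fixed, the right-hand side stays bounded as
$\eta\downarrow\etac$, because $\etac>0$. Our proof of this case uses that
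fact.
\end{remark}

\subsection{Open problems}
Our argument leaves the following questions open.
\begin{itemize}
\item Gaussian domination uses the quadratic form of the interaction. Is there
a substitute for uniformly convex interactions?
\item Do covariances decay exponentially for every $\eta>\etac$? This was asked
in~\cite{Ve}, as was the removal of $\alpha$ from Theorem~\ref{thm:lower}.
\end{itemize}

\section{Proofs}
We use the FKG inequality in the following form~\cite{KR}. Consider a
probability measure on $\bbR^\Lambda$, $\Lambda$ finite, with density
proportional to $e^{-H}$ with respect to a product of $\sigma$-finite measures.
If $H(\varphi\vee\psi)+H(\varphi\wedge\psi)\le H(\varphi)+H(\psi)$ for all
$\varphi,\psi$, then increasing functions are nonnegatively correlated. All
our Hamiltonians satisfy this condition. In particular, conditioning on a
decreasing event lowers the probability of an increasing one.

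Fix $\lambda\ge0$ and $\eta>\etac$, and abbreviate
$\mu_L=\mu^{+,0}_{L;\lambda,\eta}$, $f_L=f_L(\lambda,\eta)$ and
$f=f(\lambda,\eta)$. Let $\calN(B)$ be the increasing event that no site of
$B$ is pinned. By definition,
\begin{equation}\label{eq:nopin}
\mu_L\bigl(\calN(\Lambda_L)\bigr)=e^{-L^df_L}.
\end{equation}
Since $V$ is nondecreasing on $\bbR_+$, \eqref{eq:nopin} and FKG give
$f\ge f(0,\eta)$. Next, $\eta\,\partial_\eta f_L$ equals the mean density
$\rho_L$ of pinned sites. Given the other heights, the law of $\varphi_x$ is
proportional to
\begin{equation}\label{eq:onesite}
e^{-(t-b_x)^2/2}\,\nu(\dd t),\qquad b_x=\frac1{2d}\sum_{y\sim x}\varphi_y\ge0,
\end{equation}
so $\rho_L\le\eta/\int_0^\infty e^{-t^2/2-\lambda V(t)}\dd t$. Hence $f$ is
finite, and $f(0,\cdot)$ is nondecreasing and $1$-Lipschitz. Thus
\begin{equation}\label{eq:f}
0<f<\infty,\qquad 0<f(0,\eta)\le\eta-\etac.
\end{equation}

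We now introduce the torus measure. Fix a ceiling $M>0$, and let $\nu_M$ be
the restriction of $\nu$ to $[0,M]$. For even $n\ge4$, identify
$\bbT_n=(\bbZ/n\bbZ)^d$ with $\Lambda_n$. Define $H_n^\per$ like $H_n$, but
with the bonds of the torus, and let
\[
\pi_n(\dd\varphi)\propto e^{-H^\per_n(\varphi)}
\prod_{x\in\bbT_n}\nu_M(\dd\varphi_x).
\]
This probability measure is translation invariant.

\begin{lemma}\label{lem:holes}
For every $R\ge1$, as $n\to\infty$ along multiples of $2R$,
\[
\limsup_n\,\pi_n\bigl(\calN(\Lambda_R)\bigr)\le e^{-fR^d}.
\]
\end{lemma}

\begin{proof}
On $[0,M]^{\Lambda_n}$, the Hamiltonians $H_n$ and $H_n^\per$ differ only
through boundary bonds, so $|H_n-H_n^\per|\le M^2n^{d-1}/2$. Tile the torus
by $(n/R)^d$ translates of $\Lambda_R$. Then
\begin{align*}
\pi_n\bigl(\calN(\Lambda_R)\bigr)^{(n/R)^d}
\le\pi_n\bigl(\calN(\Lambda_n)\bigr)
&\le e^{M^2n^{d-1}}\mu_n\bigl(\calN(\Lambda_n)\bigm|\max\varphi\le M\bigr)\\
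&\le e^{M^2n^{d-1}-n^df_n}.
\end{align*}
The first inequality is FKG, and the last is FKG together
with~\eqref{eq:nopin}. Raise both sides to the power $(R/n)^d$ and let
$n\to\infty$.
\end{proof}

\subsection{Upper bound on the height: proof of Theorem~\ref{thm:upper}}
The dimension enters only through the quantities
\[
(\gamma,\sigma_R)=
\begin{cases}
(1,\log R) & (d=2),\\
(\tfrac12,1) & (d\ge3).
\end{cases}
\]

\subsubsection{The basic inequality}
Let $h>0$, let $R\ge2$ be an integer, and take $n\ge L+2$ a multiple of $2R$.
Conditioning $\pi_n$ on the decreasing event that all sites outside
$\Lambda_L$ are pinned produces $\mu_L(\,\cdot\mid\max\varphi\le M)$. By FKG
and translation invariance,
\begin{align*}
\mu_L(\varphi_i\ge h\mid\max\varphi\le M)
&\le\pi_n(\varphi_0\ge h)\\
&\le\pi_n\bigl(\calN(\Lambda_R)\bigr)
+\sum_{x\in\Lambda_R\setminus\{0\}}\pi_n(\varphi_0-\varphi_x\ge h).
\end{align*}
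We bound the first term by Lemma~\ref{lem:holes} and the sum by
Lemma~\ref{lem:gradient} below. Letting $n\to\infty$ and then $M\to\infty$,
we obtain, with $K=K(d)\ge2$,
\begin{equation}\label{eq:basic}
\mu_L(\varphi_i\ge h)\le e^{-fR^d}+R^d\,e^{-h^2/(K\sigma_R)} .
\end{equation}

\subsubsection{Choice of the scale}
Write $\ell=|\log f|$, suppose that $h\ge h_0:=T_0\max(1,\ell^\gamma)$ with
$T_0\ge3$, and choose $R=\lceil he^\ell\rceil$. Then $fR^d\ge h^2$ and
$\log R\le\log(2h)+\ell$. Therefore
\[
\frac{\log R}{h^{1/\gamma}}\le\frac{\log(2h)}{h^{1/\gamma}}+T_0^{-1/\gamma},
\]
which is uniformly small when $T_0$ is large. We can thus fix $T_0=T_0(d)$ so
that $\sigma_R\log R\le h^2/(2dK)$. This gives
$R^d\le e^{h^2/(2K\sigma_R)}$ and $\sigma_R\le h$, and \eqref{eq:basic} becomes
\begin{equation}\label{eq:tail}
\mu_L(\varphi_i\ge h)\le2e^{-h^2/(2K\sigma_R)}\le2e^{-h/(2K)}
\qquad(h\ge h_0).
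\end{equation}

Now let $h=T\ell^\gamma$ with $T>T_0$, and set $\alpha_d=1/(4K)$ and
$C_d=e^{T_0^2}$. If $h<T_0$, the tail bounds of the theorem are trivial,
since their right-hand sides are at least $1$. Otherwise $h\ge h_0$, and they
follow from the first inequality in~\eqref{eq:tail}. For $d=2$, we use here
that
\[
\sigma_R\le\log(2T\ell)+\ell\le2(\log T+\ell).
\]
Finally, integrating the second inequality in~\eqref{eq:tail} shows that the
mean height is at most $h_0+4K$. If $\lambda=0$ and $\eta<\bar\eta$, then
$\ell\ge1$ by~\eqref{eq:f}, so the mean height is at most
$(T_0+4K)\ell^\gamma$. This proves Theorem~\ref{thm:upper}, up to the
following lemma.

\begin{lemma}\label{lem:gradient}
There is $K=K(d)\ge2$ such that, for all $R\ge2$,
$x\in\Lambda_R\setminus\{0\}$ and $h>0$, as $n\to\infty$ along even integers,
\[
\limsup_n\,\pi_n(\varphi_0-\varphi_x\ge h)\le e^{-h^2/(K\sigma_R)}.
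\]
\end{lemma}

\begin{proof}
For $u\in\bbR^{\bbT_n}$, let
$W(u)=\int e^{-H_n^\per(\varphi+u)}\prod_y\nu_M(\dd\varphi_y)$. Gaussian
domination is the inequality
\begin{equation}\label{eq:GD}
W(u)\le W(0).
\end{equation}
We recall the standard proof~\cite{FSS,FILS}; see
also~\cite[Chapter~10]{FV}.

Let $\theta$ be a reflection of the torus through a pair of opposite planes
bisecting bonds, and let $\bbT^\pm$ be the two halves. The bisected bonds are
$\{y,\theta y\}$, with $y$ in a subset $S$ of $\bbT^+$. Let $u^\pm$ be the
$\theta$-symmetric function that agrees with $u$ on $\bbT^\pm$. On each
bisected bond, write $e^{-(s-t)^2/(4d)}=\bbE\,e^{\mathrm i\xi_y(s-t)}$, where
the $\xi_y$ are independent centered Gaussians of variance $1/(2d)$. This
gives $W(u)=\bbE[F_u\overline{F_{u\circ\theta}}]$, with
\[
F_u=\int\exp\Bigl(-H^+(\varphi+u)
+\mathrm i\sum_{y\in S}\xi_y(\varphi_y+u_y)\Bigr)
\prod_{y\in\bbT^+}\nu_M(\dd\varphi_y),
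\]
where $H^+$ is the energy of the bonds inside $\bbT^+$. By the Cauchy--Schwarz
inequality,
\[
W(u)^2\le\bbE|F_u|^2\;\bbE|F_{u\circ\theta}|^2=W(u^+)\,W(u^-).
\]
The function $W$ is continuous, is unchanged when a constant is added to $u$,
and tends to $0$ as $H_n^\per(u)\to\infty$. It therefore attains its maximum.
Among the maximizers, pick $u$ with the smallest number $N(u)$ of bonds along
which it is not constant. If $N(u)>0$, let $\theta$ bisect one of these bonds.
Then $u^+$ and $u^-$ are both maximizers, and $N(u^+)+N(u^-)<2N(u)$, which is
a contradiction. So $u$ is constant, and~\eqref{eq:GD} follows.

Now write $H_n^\per(\varphi)=\frac12(\varphi,Q\varphi)$. The operator $Q$ is
diagonal in the Fourier basis, with eigenvalues
$q(k)=\frac1d\sum_{j=1}^d(1-\cos k_j)$, $k\in\frac{2\pi}n\Lambda_n$. Let $w$
solve $Qw=\mathbf 1_{\{0\}}-\mathbf 1_{\{x\}}$. Taking $u=-tw$
in~\eqref{eq:GD} and expanding the square, we get
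\[
\int e^{t(\varphi_0-\varphi_x)}\,\dd\pi_n\le e^{t^2r_n/2},\qquad
r_n=(w,Qw)=n^{-d}\sum_{k\ne0}\frac{|1-e^{\mathrm ik\cdot x}|^2}{q(k)} .
\]
Markov's inequality with $t=h/r_n$ gives
$\pi_n(\varphi_0-\varphi_x\ge h)\le e^{-h^2/(2r_n)}$. On $[-\pi,\pi]^d$ we have
$q(k)\ge2|k|^2/(\pi^2d)$ and $|1-e^{\mathrm ik\cdot x}|\le\min(2,|k||x|)$. So
$r_n$ is a Riemann sum of a bounded function that is continuous away from $0$.
In polar coordinates,
\[
\lim_n r_n\le C(d)\int_0^{\pi\sqrt d}\min(1,R^2s^2)\,s^{d-3}\,\dd s
\le\tfrac12K\sigma_R
\]
for a suitable $K=K(d)\ge2$.
\end{proof}

\subsection{Lower bound on the height: proof of Theorem~\ref{thm:lower}}
Let $\lambda=0$ and $\eta\in(\etac,\bar\eta)$, and write $\bk{\,\cdot\,}_L$
for expectation under $\mu_L$. By FKG, pinning all sites outside a sub-box
lowers the field. Hence $\bk{\varphi_0}_L$ increases to a limit $m>0$, and
$\bk{\varphi_x}_L\le m$ for all $x$ and $L$. By Theorem~\ref{thm:upper},
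$m<\infty$. It suffices to bound $m$ from below.

By~\eqref{eq:onesite}, the conditional probability that $x$ is pinned is
$p(b_x)$, where
\[
p(b)=\frac{\eta}{\eta+\int_0^\infty e^{bt-t^2/2}\,\dd t}
\ge\frac{\eta\,e^{-b^2/2}}{\eta+\sqrt{2\pi}} .
\]
The function $p$ is decreasing, and $\mu_L(b_x\le2m)\ge\frac12$ by Markov's
inequality. Thus $\rho_L\ge\frac12p(2m)$ for every $L$.

Formula~\eqref{eq:onesite} also shows that the conditional mean of
$\varphi_x-b_x$ is $(\eta^{-1}-b_x)\,p(b_x)$. Both factors are decreasing
functions of $b_x$, hence nonnegatively correlated, so
\[
\bk{\varphi_x-b_x}_L\ge(\eta^{-1}-m)\,\mu_L(\varphi_x=0).
\]
On summing over $x\in\Lambda_L$, only boundary terms survive on the left, and
we get $(\eta^{-1}-m)\rho_L\le m/L$. Letting $L\to\infty$ yields $m\ge1/\eta$.

Since $f_L$ is nonnegative and convex in $\log\eta$, we have
$f_L(0,\alpha\eta)\ge\rho_L\log\alpha$, as in~\cite{Ve}. Together with the
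previous bounds and~\eqref{eq:f}, this gives
\[
\frac{\log\alpha}2\,\frac{e^{-2m^2}}{1+\sqrt{2\pi}\,m}
\le f(0,\alpha\eta)\le\alpha\bar\eta .
\]
As $m\ge1/\bar\eta$, it follows that
$|\log f(0,\alpha\eta)|\le C(d,\alpha)\,m^2$, which is the claim for $d\ge3$.
For $d=2$ we have $\etac>0$ by~\cite{CV}, so
$0<f(0,\alpha\etac)\le f(0,\alpha\eta)\le\alpha\bar\eta$. Then
$|\log f(0,\alpha\eta)|$ is bounded by a constant depending only on $\alpha$,
and $m\ge1/\bar\eta$ concludes the proof. \qed

\end{document}
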